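\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{definition}[lemma]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp growth conditions for strong completeness]
{Sharp growth conditions for the strong completeness of equations driven by a fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast the drift of an equation driven by a fractional Brownian motion may grow if, almost surely, no solution is to explode. Suppose that the outward part of the drift grows at most linearly. For additive noise with Hurst parameter $H\in(0,1)$ we prove strong completeness when the tangential part is $O(|x|^{1+1/(1-H)})$. For bounded smooth multiplicative noise and $H>1/4$ the exponent is $1/(1-H)$. Both results follow from an integral test, and smooth autonomous examples show that the test is sharp for every $H$. For Brownian motion the thresholds are thus cubic and quadratic growth. For $H\ne1/2$, beyond the threshold even a solution with a fixed initial value can explode, although the drift is tangent to all spheres about the origin.
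\end{abstract}

\maketitle

\section{Introduction}

This article is about the explosion of solutions of
\begin{equation}\label{eq}
dx(t)=b(t,x(t))\,dt+\sigma(x(t))\,dW(t),\qquad x(t)\in\RR^d,
\end{equation}
where $W$ is a fractional Brownian motion (fBm) with Hurst parameter $H$ and $b$ is locally Lipschitz. Writing $\hat x=x/|x|$, we split the drift into a radial and a tangential part,
\[
b=\langle b,\hat x\rangle\hat x+b^\perp .
\]
In many models, such as the Lorenz system or Galerkin truncations of fluid equations, one has
\begin{equation}\label{kh}
\langle b(t,x),x\rangle\le c(1+|x|^2),
\end{equation}
while $b^\perp$, which conserves the energy $|x|^2$, is superlinear. Without noise, \eqref{kh} excludes explosion whatever the size of $b^\perp$.

Equation \eqref{eq} is \emph{complete} if for each initial value the solution is almost surely global. It is \emph{strongly complete} if almost surely the solutions for all initial values are global. The second property is the one needed to obtain a flow or a random dynamical system, and it does not follow from the first, see Elworthy \cite{El} and Li and Scheutzow \cite{LS}. For Brownian motion and bounded $\sigma$, \eqref{kh} gives completeness by Khasminskii's test \cite{Kh}. For $H\neq1/2$ that test is not available. The problem we address is to find the growth of $b^\perp$ up to which \eqref{kh} guarantees strong completeness.

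\smallskip

Our answer is an integral test. Assume $\langle b,\hat x\rangle\le f(|x|)$, and
\[
|b^\perp|\le |x|\,\Omega(|x|)\ \text{ for additive noise},\qquad
|b^\perp|\le \Omega(|x|)\ \text{ for multiplicative noise},
\]
with $f,\Omega$ nondecreasing. Theorem \ref{tmain} states that \eqref{eq} is strongly complete if
\begin{equation}\label{test}
\int_1^\infty\frac{dr}{f(r)+\Omega(r)^{1-H}}=\infty .
\end{equation}
Conversely, whenever $\int_1^\infty\Omega^{H-1}dr<\infty$ we construct a smooth autonomous drift obeying the above bound, with $\langle b(x),x\rangle=0$, for which strong completeness fails (Theorems \ref{tB}, \ref{tF} and \ref{tM}). Under \eqref{kh} the critical growth exponents of $b^\perp$ are therefore
\[
1+\frac1{1-H}\ \text{ for additive noise},\qquad \frac1{1-H}\ \text{ for multiplicative noise},
\]
and at these exponents there is still no explosion. For $H\ne1/2$ our examples are not even complete. Hence Khasminskii's test is false for every fBm other than Brownian motion, and \eqref{test} is its replacement.

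\smallskip

The proof of \eqref{test} rests on an idea of Bessaih, Garrido-Atienza and Schmalfu{\ss} \cite{BGS}, who treated shell models with $H>1/2$. They bound the noise term in the energy balance through the time regularity of the solution, on intervals that shrink as the solution grows, and they obtain a global solution because the lengths of these intervals are not summable. In our setting the relevant intervals have length $1/\Omega$, the time the drift needs to change the radial component of $\sigma$. On each of them the noise adds about $\Omega^{-H}$ to $|x|$, which gives the radial speed $\Omega^{1-H}$. To reach the critical case we use averages of the oscillation of $W$ over many intervals in place of its H\"older norm. The examples show that this speed is attained. For Brownian motion we repeatedly replace the outermost trajectory by one that overtakes it, an idea that goes back to Cranston, Scheutzow and Steinsaltz \cite{CSS}. For $H\ne1/2$ the drift reads one increment of the noise and turns the solution so as to profit from the next one.

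\smallskip

Earlier growth criteria under \eqref{kh} are the following. For additive Brownian noise, Scheutzow and Schulze \cite{SS} allow a quadratic tangential part. For multiplicative rough noise, Riedel and Scheutzow \cite{RS} allow a linear one. The best results known to us are those of Li and Ying \cite{LY}. For additive noise they reach all exponents below $2+H$. For multiplicative noise they reach exponents below $1+H/2$ if $1/3<H\le1/2$, and below $1+H$ if $H>1/2$; see also \cite{Yi}. Their example of explosion with additive noise uses a specially constructed deterministic path. That strong shear can destroy strong completeness for additive Brownian noise is due to Chemnitz, Engel and Scheutzow \cite{CES}. Their example, which we quote from the account in \cite{LY}, rotates the plane with an angular velocity $\rho(|x|)$ such that $\rho'(r)=cr^{3+\eps}$, so its drift grows like $|x|^{5+\eps}$. For additive Brownian noise these results leave the exponents between $5/2$ and $5$ undecided, and we show that the threshold is $3$. Our Brownian example uses the same shear mechanism with an oscillating $\rho$. The criteria of Li \cite{Li} and of Cox, Hutzenthaler and Jentzen \cite{CHJ} are of a different kind, since they restrict the derivative of $b$.

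We treat only bounded $\sigma$, whereas \cite{LY,Yi} also allow unbounded diffusion coefficients. Our additive examples need $d\ge2$ for $H=1/2$ and $d\ge4$ otherwise, and the multiplicative ones need one more dimension. We do not decide whether the test is sharp in the remaining low dimensions.

\smallskip

The article has the following structure. Section 2 contains notation and a law of large numbers for the noise, and Section 3 the assumptions and the notion of solution. In Section 4 we derive estimates on short intervals, from which Section 5 deduces strong completeness. Section 6 presents the examples. The proofs of four technical lemmas are collected in Section 7.

The letter $c$ stands for positive constants whose value is not the same at each occurrence.

\section{Preliminaries}

\subsection{Notation}
For a path $Z$ and an interval $I$ of length $|I|$ we put $Z_{s,t}=Z(t)-Z(s)$ and $\osc_IZ=\sup_{s,t\in I}|Z_{s,t}|$. In the plane, $J$ is the rotation by $\pi/2$ and $e(\theta)=(\cos\theta,\sin\theta)$.

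\subsection{The noise}
Let $W$ have $m$ independent components, each a standard fBm with Hurst parameter $H\in(0,1)$. For $s\ge0$ and $\tau>0$ the path
\[
W^{s,\tau}(u)=\tau^{-H}W_{s,s+\tau u},\qquad u\in[0,1],
\]
has the law of $W$ on $[0,1]$. The next lemma is proved in the Appendix.

\begin{lemma}\label{lln}
Let $G$ be a measurable function on $C([0,1];\RR^m)$ with $\EE e^{|G(W)|}<\infty$, and let $\delta>0$. There are $c,\vartheta>0$ such that for all $s,\tau$ and $N\ge1$
\[
\PP\bigg(\Big|\frac1N\sum_{j=0}^{N-1}G(W^{s+j\tau,\tau})-\EE G(W)\Big|>\delta\bigg)\le2e^{-cN^\vartheta}.
\]
\end{lemma}

\section{Definition of a solution}

We consider two kinds of noise.

\smallskip
{\bf Assumption (S)} One of the following holds.

(A) $H\in(0,1)$ and $\sigma$ is a constant matrix. We put $\Psi_{s,t}(x)=x+\sigma W_{s,t}$ and $\omega(I)=\osc_IW$.

(M) $H>1/4$, and $\sigma$ is smooth and bounded with bounded derivatives of all orders. We fix $p\in(1/H,4)$ and let $\mathbf W$ be the canonical geometric rough path above $W$. Then $\omega(I)$ is the homogeneous $p$-variation norm of $\mathbf W$ on $I$, and $\Psi_{s,t}$ is the flow of diffeomorphisms of $dx=\sigma(x)d\mathbf W$.

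\smallskip
We use the following facts. They are elementary in case (A); for (M) see Friz and Victoir \cite[Chapters 10, 11 and 15]{FV}. There is $\omega_0>0$ such that
\begin{equation}\label{flow}
|\Psi_{s,t}(x)-x|+|D\Psi_{s,t}(x)^{-1}-{\rm id}|\le c\,\omega([s,t])\quad\text{if }\omega([s,t])\le\omega_0 .
\end{equation}
The quantity $\omega(I)$ increases with $I$, and almost surely tends to $0$ with $|I|$, uniformly for $I$ in a bounded set. Finally, there is a function $G$ such that $G(W)$ has Gaussian tails and, for each $s$ and $\tau$,
\begin{equation}\label{scal}
\omega([s,s+\tau])=\tau^HG(W^{s,\tau})\quad\text{almost surely}.
\end{equation}

\smallskip
{\bf Assumption (B)} The drift $b$ is continuous, and Lipschitz in $x$ on compact subsets of $[0,\infty)\times\RR^d$. There are nondecreasing functions $f,\Omega:[0,\infty)\to[1,\infty)$ such that for $|x|\ge1$ and all $t$
\[
\langle b(t,x),\hat x\rangle\le f(|x|),\qquad
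|b^\perp(t,x)|\le\begin{cases}|x|\,\Omega(|x|)&\text{in case (A)},\\ \Omega(|x|)&\text{in case (M)}.\end{cases}
\]

\smallskip
No lower bound on the radial part is required. As in \cite{RS}, solutions are defined by removing the noise with the flow $\Psi$.

\begin{definition}\label{def}
A continuous path $x$ solves \eqref{eq} if for every $s$ in its domain the path $y(t)=\Psi_{s,t}^{-1}(x(t))$, $t\ge s$, satisfies
\begin{equation}\label{ode}
\dot y(t)=D\Psi_{s,t}(y(t))^{-1}\,b(t,x(t)).
\end{equation}
\end{definition}

By the theory of ordinary differential equations, each initial value $a$ at time $0$ has a unique maximal solution, with lifetime $\zeta(a)$. The solution is unbounded on $[0,\zeta(a))$ if $\zeta(a)<\infty$. The function $\zeta$ is lower semicontinuous, the solution is jointly continuous on $\{(t,a):t<\zeta(a)\}$, and distinct solutions never meet.

\begin{remark}
For $H=1/2$ this is the Stratonovich solution. The It\^o equation differs from it by a bounded smooth drift. Such a drift changes $f$ and $\Omega$ by constants and does not affect \eqref{test}.
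\end{remark}

\section{Estimates on short intervals}

Assumptions (S) and (B) are in force in this section and the next.

\begin{lemma}\label{lwin}
There are $c_0\ge1$ and $\omega_1>0$ with the following property. If $I=[s,t]$, $\omega(I)\le\omega_1$, and a solution satisfies $2\le|x|\le R$ on $I$, then
\[
|x(t)|\le|x(s)|+c_0\,\omega(I)\big(1+\Omega(R)|I|\big)+2f(R)|I| .
\]
\end{lemma}

\begin{proof}
Let $y$ be as in Definition \ref{def}. For small $\omega_1$, \eqref{flow} gives $|x-y|\le c\,\omega(I)\le1$ on $I$. Hence $y\neq0$ and $|\hat y-\hat x|\le c\,\omega(I)/|x|$. By \eqref{ode},
\[
\frac d{du}|y(u)|=\langle\hat x+v,b\rangle,\qquad v=\big(D\Psi_{s,u}(y)^{-1}\big)^{T}\hat y-\hat x .
\]
We have $|v|\le c\,\omega(I)/|x|$ in case (A) and $|v|\le c\,\omega(I)$ in case (M). In both cases $|v||b^\perp|\le c\,\omega(I)\Omega(R)$, and $|v|\le1$ if $\omega_1$ is small. Then $1+\langle v,\hat x\rangle\in[0,2]$, and so
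\[
\frac d{du}|y(u)|=\langle b,\hat x\rangle\big(1+\langle v,\hat x\rangle\big)+\langle v,b^\perp\rangle\le2f(R)+c\,\omega(I)\Omega(R).
\]
Integrate this and use $y(s)=x(s)$ and $|x(t)-y(t)|\le c\,\omega(I)$.
\end{proof}

Summing this estimate over many intervals bounds from below the time needed to cross a shell of fixed width.

\begin{lemma}\label{lcross}
Let $F$ be nondecreasing with $F(r)\ge\max\{r,f(r),\Omega(r)^{1-H}\}$. There is $D\geq2$ such that for every $T>0$, almost surely, the following holds for all large $k$. If $[s,t]\subset[0,T]$ and a solution satisfies
\[
|x(s)|=Dk,\qquad |x(t)|=D(k+1),\qquad Dk\le|x|\le D(k+1)\ \text{ on }[s,t],
\]
then $t-s>1/F(D(k+1))$.
\end{lemma}

\begin{proof}
Put $\mu=\EE\,\omega([0,1])$, $D=6c_0(\mu+2)+1$, and
\[
\tau_k=F(D(k+1))^{-1/(1-H)}\le 1/k,\qquad N_k=\lceil\tau_k^{-H}\rceil+1 .
\]
Then $N_k\tau_k^H\le3$. Call the intervals $[j\tau_k,(j+1)\tau_k]$ cells. We claim that almost surely, for all large $k$, any $N_k$ consecutive cells $I$, the first of which meets $[0,T]$, satisfy
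\begin{equation}\label{block}
\sum_I\omega(I)\le(\mu+1)N_k\tau_k^H\le3(\mu+1).
\end{equation}
Indeed, by \eqref{scal} and Lemma \ref{lln} this fails for a given $k$ with probability at most $2(T/\tau_k+1)\exp(-c\tau_k^{-H\vartheta})\le ck^{-2}$, and the Borel--Cantelli lemma applies. For large $k$ each of these cells also has $\omega(I)\le\omega_1$.

Suppose that $t-s\le1/F(D(k+1))=\tau_k^{1-H}$. Then $[s,t]$ is covered by $N_k$ consecutive cells. With $R=D(k+1)$ we have $\Omega(R)\tau_k\le1$ and $f(R)\tau_k\le\tau_k^H$. By Lemma \ref{lwin}, $|x|$ increases by at most $2c_0(\omega(I)+\tau_k^H)$ on $I\cap[s,t]$. By \eqref{block} the total increase is at most $6c_0(\mu+2)<D$, a contradiction.
\end{proof}

\section{Construction of global solutions}

\begin{theorem}\label{tmain}
Assume (S), (B) and \eqref{test}. Then almost surely every maximal solution of \eqref{eq}, from any initial time and any initial value, is global. In particular \eqref{eq} is strongly complete.
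\end{theorem}

\begin{proof}
(i) Let $F_0=f+\Omega^{1-H}$ and $F(r)=\max\{r,F_0(r)\}$. Then $\int_1^\infty dr/F=\infty$. This is \eqref{test} if $F=F_0$ for large $r$. Otherwise there are arbitrarily large $R$ with $F(R)=R$, and for each of them $\int_{R/2}^Rdr/F\ge1/2$.

(ii) Take a path for which Lemma \ref{lcross} holds for all integers $T$, and suppose that a solution explodes before time $T$. For large $k$ let $t_k$ be the first time at which $|x|=D(k+1)$, and $s_k$ the last time before $t_k$ at which $|x|=Dk$. The intervals $(s_k,t_k)$ are disjoint. Hence, for some $k_0$,
\[
T\ge\sum_{k\ge k_0}(t_k-s_k)\ge\sum_{k\ge k_0}\frac1{F(D(k+1))}=\infty,
\]
which is impossible.
\end{proof}

\begin{corollary}
Under \eqref{kh}, equation \eqref{eq} is strongly complete if $|b^\perp|\le c|x|^{1+1/(1-H)}$ in case (A), or $|b^\perp|\le c|x|^{1/(1-H)}$ in case (M), for $|x|\ge1$.
\end{corollary}

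\begin{remark}
Randomness was used only to obtain \eqref{block}. For a deterministic driver with $\omega(I)\le c|I|^\alpha$ that bound is automatic, with $\alpha$ in place of $H$. Hence \eqref{test} with $H=\alpha$ excludes explosion for every $\alpha$-H\"older path in case (A). The corresponding condition in \cite{LY} is $\Omega\le cf^{1+\alpha}$, whereas \eqref{test} allows $\Omega\le cf^{1/(1-\alpha)}$.
\end{remark}

\section{Examples of drift terms that produce explosion}

Throughout this section $\Omega\geq 1$ is nondecreasing and
\begin{equation}\label{conv}
\int_1^\infty\Omega(r)^{H-1}dr<\infty .
\end{equation}
We first replace $\Omega$ by a regular minorant. The proof is in the Appendix.

\begin{lemma}\label{lnu}
For every $A\ge1$ there is a smooth nondecreasing function $\nu>0$ with $A\nu\le\Omega$ on $[2,\infty)$ and
\[
\int_1^\infty\nu^{H-1}dr<\infty,\qquad r\nu'(r)\le c\nu(r),\qquad r\le\nu(r)\le r^c\ \text{ for large }r .
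\]
\end{lemma}

The examples are built from plane rotations. Let $dx=\beta Jx\,dt+dZ$ on an interval $I$ with left end $s$, where $\beta$ is a bounded real function and $Z$ is continuous. Then $y=x-Z_{s,\cdot}$ satisfies
\begin{equation}\label{polar}
\frac d{dt}|y|=\beta\langle\hat y,JZ_{s,t}\rangle,\qquad
\frac d{dt}\arg y=\beta\Big(1+\frac{\langle\hat y,Z_{s,t}\rangle}{|y|}\Big).
\end{equation}
Consequently, if $q=(1+\int_I|\beta|)\osc_IZ\le|x(s)|/2$, then for $t\in I$
\begin{equation}\label{rot}
\big||x(t)|-|x(s)|\big|\le q,\qquad
\Big|\arg x(t)-\arg x(s)-\int_s^t\beta\Big|\le\frac{cq}{|x(s)|}.
\end{equation}
We fix a smooth $\chi:\RR\to[0,1]$ which vanishes on $(-\infty,5]$ and equals $1$ on $[6,\infty)$. Each example is given in the smallest dimension claimed. For larger $d$ one adds coordinates without drift, on which the other coordinates do not depend.

\subsection{Additive Brownian noise}
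Let $H=1/2$, $d=m=2$ and $\sigma={\rm id}$. With $\nu$ from Lemma \ref{lnu} for $A=1$, define
\begin{equation}\label{bB}
\ell=\nu^{-1/2},\quad\Lambda(r)=\int_0^r\frac{du}{\ell(u)},\quad\rho=\chi\,\nu\sin\Lambda,\quad b(x)=\rho(|x|)Jx .
\end{equation}
By It\^o's formula, any solution with an adapted initial value satisfies
\begin{equation}\label{bes}
d|x|=\frac{dt}{2|x|}+\langle\hat x,dW\rangle .
\end{equation}
Thus $|x|$ is a Bessel process of dimension two, and the equation is complete.

Let $\kappa(R)\in[0,2\pi]$ be the smallest number with $|\sin(\Lambda(R)-\kappa)-\sin\Lambda(R)|=1$. The next lemma, proved in the Appendix, says that a solution can be overtaken by one that starts slightly further inside.

\begin{lemma}\label{lover}
There are $p_0,R_0>0$ with the following property. Let $x^1,x^2$ be solutions with deterministic initial values such that $|x^1(0)|=R\ge R_0$ and $|x^2(0)|=R-\kappa(R)\ell(R)$. Then there is a time $S\in(0,7\ell(R)^2]$, a Borel function of the two initial values, such that
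\[
\PP\big(|x^2(S)|\ge|x^1(S)|+\ell(R)\big)\ge p_0 .
\]
\end{lemma}

\begin{theorem}\label{tB}
Let $H=1/2$, $d=m\ge2$, $\sigma={\rm id}$, and assume \eqref{conv}. There is a smooth autonomous $b$ with $\langle b(x),x\rangle=0$ and $|b(x)|\le|x|\Omega(|x|)$ such that almost surely $\inf_a\zeta(a)=0$.
\end{theorem}

\begin{proof}
We take $b$ from \eqref{bB}. Let $R\ge R_0$ be so large that $2\pi\ell(R)\le1$. Put $K=[R,R+10]\times\{0\}$ and $\zeta_K=\min_K\zeta$. For $t<\zeta_K$ the image $K_t$ of $K$ under the flow is compact and connected. Let $x^0$ be the solution starting at $(R,0)$.

(i) We define stopping times $T_n$, with $T_0=0$, and a continuous martingale $M$, with $M(0)=0$. The construction stops at the first index $n=n^*$ for which
\begin{equation}\label{stop}
T_n\ge\zeta_K,\quad\text{or}\quad\sup_{[0,T_n]}|M|>1,\quad\text{or}\quad\sup_{[0,T_n]}|x^0|>R+1 .
\end{equation}
For $n<n^*$ put $R_n=\max\{|x|:x\in K_{T_n}\}$ and $\ell_n=\ell(R_n)$. We shall see in \eqref{front} that $R_n\ge R+9$. By connectedness, $K_{T_n}$ then contains points of modulus $R_n$ and points of modulus $R_n-\kappa(R_n)\ell_n$. Choose the lexicographically smallest point of each kind, and let $x^1,x^2$ be the solutions starting from them at time $T_n$. With $S$ from Lemma \ref{lover} set
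\[
T_{n+1}=T_n+S,\qquad A_n=\{|x^2(T_{n+1})|\ge|x^1(T_{n+1})|+\ell_n\},
\]
and $dM=\langle\hat x^1,dW\rangle$ on $[T_n,T_{n+1}]$. By the strong Markov property, $\PP(A_n\,|\,\mathcal F_{T_n})\ge p_0$ on $\{n<n^*\}$. If $T_{n+1}<\zeta_K$, then \eqref{bes} gives
\[
R_{n+1}\ge R_n+M_{T_n,T_{n+1}}+\ell_n1_{A_n}.
\]
By induction, for $n<n^*$,
\begin{equation}\label{front}
R_n\ge R+9+G_n,\qquad G_n=\sum_{j<n}\ell_j1_{A_j}.
\end{equation}

(ii) Since $\ell$ is nonincreasing and $G_{n+1}-G_n\le1$, \eqref{front} yields
\[
\sum_{n<n^*}\ell_n^21_{A_n}\le\sum_{n<n^*}\ell(R+9+G_n)(G_{n+1}-G_n)\le\int_R^\infty\ell\,dr .
\]
Let $T^*=T_{n^*}$, understood as a limit if $n^*=\infty$. Taking expectations,
\[
\EE T^*\le7\,\EE\sum_{n<n^*}\ell_n^2\le\frac7{p_0}\int_R^\infty\ell\,dr ,
\]
and the right side tends to $0$ as $R\to\infty$.

(iii) Up to time $T^*$ the process $M$ is a Brownian motion, and $|x^0|$ has the law of $|(R,0)+W|$. So the probability that the construction stops by the second or third condition in \eqref{stop} tends to $0$ as $R\to\infty$. If it stops by the first, then $\zeta_K\le T^*$. If it never stops, then almost surely $\sum\ell_n^2<\infty$, hence $R_n\to\infty$, and joint continuity again forces $\zeta_K\le T^*$. Therefore $\PP(\zeta_K<t)\to1$ as $R\to\infty$, for every $t>0$.
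\end{proof}

\subsection{Additive fractional noise}
Let $H\ne1/2$, $d=m=4$ and $\sigma={\rm id}$. We write the state as $X=(x,z)\in\RR^2\times\RR^2$ and the noise as $W=(W',W'')$, and put
\[
x=h\,e(\theta),\qquad z=|z|\,e(2\pi\varphi),
\]
with $\theta$ taken modulo $2\pi$. The variable $z$ serves as a clock. In each of its periods the drift brings $x$ to the first axis and then lets the noise act. It next turns $x$ to one half of the second axis, chosen by the sign of the increment just received, and lets the noise act again.

For $\eps\in(0,1/4)$ consider the four short intervals
\[
P_1=[0,\eps],\quad P_2=[\tfrac12-\eps,\tfrac12],\quad P_3=[\tfrac12,\tfrac12+\eps],\quad P_4=[1-\eps,1].
\]
Let $\iota=0$ if $H>1/2$ and $\iota=1$ if $H<1/2$. For a path $w=(w',w'')$ on $[0,1]$ set
\[
U=w'_{\eps,1/2-\eps},\qquad V=w'_{1/2+\eps,1-\eps},\qquad\varpi=\sum_{i=1}^4\osc_{P_i}w',
\]
and, with subscripts on $U$ and $V$ denoting components,
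\[
\xi(w)=U_1+(-1)^\iota\sign(U_2)V_2-2|V|1_{\{|U_2|\le8\eps+2\varpi\}}-5\varpi-\eps(1+|U|+|V|).
\]
Adjacent increments of equal length of an fBm have correlation $2^{2H-1}-1$. By dominated convergence,
\[
\lim_{\eps\to0}\EE\xi(W)=\sqrt{2/\pi}\;2^{-H}\,|2^{2H-1}-1|>0 .
\]
We fix $\eps$ so that $\mu_*=\EE\xi(W)>0$, and choose the following smooth functions.
\begin{itemize}
\item A compactly supported vector field $g$ on $\RR^2$ with $g(z)=2\pi Jz+(1-|z|)\hat z$ for $1/2\le|z|\le2$.
\item Compactly supported functions $\chi_1,\dots,\chi_4\ge0$ on $\RR^2$. On the annulus $1/2\le|z|\le2$, $\chi_i$ depends only on $\varphi$, is supported in the interior of $P_i$, and has integral $1$ in $\varphi$.
\item An odd nondecreasing function $\psi$ with $\psi(u)=1$ for $u\ge1$.
\end{itemize}
With $\nu=\nu(h)$ and $\chi_i=\chi_i(z)$, define
\begin{align}
\beta&=\nu\Big[\big(\tfrac\pi2\chi_2-2\chi_1\big)\,\psi\big(x_2\nu^H/\eps\big)+\iota\pi(\chi_3-\chi_4)\Big],\notag\\
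b(X)&=\chi(h)\Big(\beta Jx-\nu\langle g(z),z\rangle\frac{x}{h^2},\ \nu g(z)\Big).\label{bF}
\end{align}
Then $b$ is smooth, $\langle b(X),X\rangle=0$, and $|b(X)|\le Ah\nu(h)$ with a constant $A\geq1$ that does not depend on $\nu$. We take $\nu$ from Lemma \ref{lnu} for this $A$. For $h\ge6$ the equation reads
\begin{equation}\label{sys}
dx=\beta Jx\,dt+dZ,\qquad dz=\nu g(z)\,dt+dW'',\qquad
dZ=dW'-\nu\langle g(z),z\rangle\frac x{h^2}\,dt .
\end{equation}

For large integers $k$ put
\[
\tau_k=1/\nu(k)\le1/k,\qquad q_k=\tau_k^Hk^{H/8}\le k^{-7H/8},\qquad L_k=\lfloor k^{H/4}\rfloor .
\]
The effect of one period is described by the following deterministic lemma, which is proved in the Appendix.

\begin{lemma}\label{lcell}
Let $k$ be large and $\tau=\tau_k$. Assume that $\osc_{[t,t+\tau]}W\le q_k$, that $|\theta(t)|\le1.8$, and that for $u\in[t,t+\tau]$
\[
|h(u)-k|\le2,\quad\big||z(u)|-1\big|\le2\tau^Hk^{H/6},\quad
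\dist\Big(\varphi(u)-\frac{u-t}\tau,\ZZ\Big)\le k^{-H/4}.
\]
Then $|\theta(t+\tau)|\le1.7$ and $h(t+\tau)-h(t)\ge\tau^H\xi(W^{t,\tau})$.
\end{lemma}

\begin{theorem}\label{tF}
Let $H\neq1/2$, $d=m\ge4$, $\sigma={\rm id}$, and assume \eqref{conv}. There are a smooth autonomous $b$, with $\langle b(X),X\rangle=0$ and $|b(X)|\le|X|\Omega(|X|)$, and points $a_n$ such that $\PP(\zeta(a_n)<t)\to1$ for every $t>0$. In particular \eqref{eq} is not complete.
\end{theorem}

\begin{proof}
We take $b$ from \eqref{bF} and $a_n=((n,0),(1,0))$.

(i) Let $E_n$ be the event that for every $k\ge n$ the following two properties hold. First, $\osc_IW\le q_k$ for all $I\subset[0,2]$ with $|I|\le\tau_k$. Second,
\begin{equation}\label{good}
\sum_{j<L_k}\xi(W^{t+j\tau_k,\tau_k})\ge\tfrac12\mu_*L_k\qquad\text{for all }t\in\tau_k^2\ZZ\cap[0,1].
\end{equation}
We have $\tau_k\ge k^{-c}$, and $W$ is H\"older continuous of every order below $H$. Together with Lemma \ref{lln} this gives $\PP(E_n)\to1$. From now on $n$ is large and we work on $E_n$.

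Call $t\in[0,1]$ \emph{ready at level} $k\ge n$ if $t\in\tau_k^2\ZZ$ and, at time $t$,
\[
h\ge n,\quad|h-k|\le1,\quad|\theta|\le1.8,\quad\big||z|-1\big|\le\tau_k^Hk^{H/6},\quad\dist(\varphi,\ZZ)\le k^{-H/2}.
\]
The time $0$ is ready at level $n$.

(ii) Let $t$ be ready at level $k$, and write $\tau,q,L$ for $\tau_k,q_k,L_k$. Consider the cells $[t+j\tau,t+(j+1)\tau]$, $0\le j\le L$. As long as $|h-k|\le2$ and $1/2\le|z|\le2$, we have $\nu(h)\tau=1+O(1/k)$. By \eqref{sys} and \eqref{rot}, $h$ then varies by at most $c(q+1/k)$ in a cell. By Gronwall's lemma, within a cell $z$ differs by at most $cq$ from the solution of $\dot z=\nu(h)g(z)$ that has the same value at the left end. That solution multiplies $|z|-1$ by $\exp(-\int\nu)$ and adds $\int\nu$ to $\varphi$.

Since $L(q+1/k)\le2k^{-5H/8}$, the restrictions on $h$ and $|z|$ are never violated, and at any time $u$ in the $j$-th cell
\begin{equation}\label{clock}
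\big||z(u)|-1\big|\le e^{-j/2}\tau^Hk^{H/6}+cq,\qquad
\dist\Big(\varphi(u)-\frac{u-t}\tau,\ZZ\Big)\le k^{-H/4}.
\end{equation}
Lemma \ref{lcell} thus applies to the first $L$ cells in turn. With \eqref{good} it gives
\[
|\theta(t+L\tau)|\le1.7,\qquad h(t+L\tau)-h(t)\ge\tfrac12\mu_*L\tau^H .
\]

(iii) By \eqref{clock}, $\varphi$ takes an integer value at some time within $2k^{-H/4}\tau$ of $t+L\tau$. Let $k'$ be an integer nearest to $h(t+L\tau)$, so that $k'\ge n$ and $|k'-k|\le1$. Let $t'$ be the first point of $\tau_{k'}^2\ZZ$ after the time just found.

Between $t+L\tau$ and $t'$ all $\chi_i$ vanish, so $x$ moves by at most $cq=o(L\tau^H)$. Also $\dist(\varphi(t'),\ZZ)\le c(\tau+q)$. Together with \eqref{clock} this shows that $t'$ is ready at level $k'$, provided $t'\le1$. Moreover,
\[
h(t')-h(t)\ge\tfrac14\mu_*L\tau^H,\qquad t'-t\le2L\tau\le c\int_{h(t)}^{h(t')}\nu^{H-1}dr .
\]
By induction we obtain an infinite sequence of ready times, all bounded by $c\int_n^\infty\nu^{H-1}dr<1$, along which $h\to\infty$. Hence $\zeta(a_n)\le c\int_n^\infty\nu^{H-1}dr$ on $E_n$, and this bound tends to $0$.
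\end{proof}

\subsection{Multiplicative noise}
The remaining examples are the previous ones written in polar coordinates.

\begin{theorem}\label{tM}
Let $H>1/4$ and assume \eqref{conv}. Let $d\ge3$ if $H=1/2$, and $d\ge5$ otherwise. There are $\sigma$ as in (M) and a smooth autonomous $b$, with $\langle b(x),x\rangle=0$ and $|b(x)|\le\Omega(|x|)$, such that \eqref{eq} is not strongly complete. For $H\ne1/2$ it is not complete.
\end{theorem}

\begin{proof}
Let $b_0$ be the field \eqref{bB} or \eqref{bF} on $\RR^m$, where $m=2$ or $m=4$. Let $\gamma(r,v)\in[0,1]$ be a product of smooth cutoff functions of $r\in\RR$ and of $|v|$, $v\in\RR^m$. We require $\gamma=1$ for $r\ge2$, $|v|=1$, and $\gamma=0$ unless $r\ge1$ and $1/2\le|v|\le2$. With the standard basis $e_i$ of $\RR^m$, define on $\RR\times\RR^m$
\[
\sigma_i(r,v)=\gamma(r,v)\Big(v_i,\frac{e_i-v_iv}r\Big),\qquad
b(r,v)=\gamma(r,v)\Big(0,\frac{b_0(r\hat v)}r\Big).
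\]
Then $\sigma$ satisfies (M), $b$ is orthogonal to $(r,v)$, and $|b(r,v)|\le\Omega(|(r,v)|)$.

On $\{|X|\ge2\}$ the map $\Pi(X)=(|X|,\hat X)$ carries $e_i$ to $\sigma_i$ and $b_0$ to $b$. By the chain rule for geometric rough paths, it maps solutions of the additive equation that stay in $\{|X|\ge3\}$ to solutions of the new equation.

The exploding solutions of Theorem \ref{tF} stay in this set. For \eqref{bB}, note that $b_0=0$ on $\{|x|\le5\}$. As long as $|W|\le1$, the solutions starting in $\{|x|\le4\}$ are therefore translates of $W$, and they cover $\{|x|\le3\}$. No other solution can enter this disc during that time. By Theorem \ref{tB}, almost surely one of these other solutions explodes during that time.
\end{proof}

\begin{corollary}
Fix $H$, one of the cases (A) and (M), and a dimension as in the corresponding theorem above. All equations satisfying (S) and (B) with $f=1$ and a given $\Omega$ are strongly complete if and only if $\int_1^\infty\Omega^{H-1}dr=\infty$. For $H\ne1/2$ the same holds with ``complete'' in place of ``strongly complete''.
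\end{corollary}

For instance, with additive Brownian noise the growth $|x|^3\log^2|x|$ of $b^\perp$ is admissible, while $|x|^3\log^{2+\eps}|x|$ is not, for any $\eps>0$.

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lln}]
By scaling we may take $s=0$ and $\tau=1$. Let $\mathcal H_j$ be the closed subspace of $L^2(\PP)$ spanned by the components of the increments of $W$ within $[j,j+1]$.

(i) We first show that for $Y_i\in\mathcal H_i$ and $Y_j\in\mathcal H_j$
\begin{equation}\label{cor}
|\EE Y_iY_j|\le c(1+|i-j|)^{2H-2}\|Y_i\|_{2}\|Y_j\|_{2};
\end{equation}
see \cite{NS} for finer results. It suffices to treat one component, $|i-j|\ge2$, and $Y_i=\int\phi_i\,dW$, $Y_j=\int\phi_j\,dW$ with step functions $\phi_i,\phi_j$ supported in the two intervals. Then
\[
\EE Y_iY_j=H(2H-1)\iint\phi_i(s)\phi_j(t)|t-s|^{2H-2}ds\,dt .
\]
With $\mathcal F$ the Fourier transform, $\|Y_i\|_2^2=c\int|\mathcal F\phi_i(\lambda)|^2|\lambda|^{1-2H}d\lambda$. Extend a function $\eta\in C^1([i,i+1])$ to a compactly supported $C^1$ function. By the Cauchy--Schwarz inequality,
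\[
\Big|\int\phi_i\,\eta\Big|\le c\|Y_i\|_2\Big(\int|\mathcal F\eta|^2|\lambda|^{2H-1}d\lambda\Big)^{1/2}\le c\|Y_i\|_2\|\eta\|_{C^1}.
\]
Applying this in each of the two variables gives \eqref{cor}.

(ii) Put $\vartheta=\min\{1/2,2-2H\}$. By \eqref{cor} there is $Q=cN^{1-\vartheta}\ge1$ such that
\[
\EE\Big(\sum_{j<N}Y_j\Big)^2\le Q\sum_{j<N}\EE Y_j^2\qquad\text{for all }Y_j\in\mathcal H_j .
\]
We use the following inequality of Chen, Dafnis and Paouris \cite[Theorem 1]{CDP}. If a centered Gaussian vector $(\mathbf Y_0,\dots,\mathbf Y_{N-1})$ has a covariance matrix bounded by $Q$ times its block diagonal part, then $\EE\prod g_j(\mathbf Y_j)\le\prod\|g_j(\mathbf Y_j)\|_Q$ for all measurable $g_j\ge0$. Conditioning on finitely many elements of each $\mathcal H_j$, and using Jensen's inequality and Fatou's lemma, we extend it to nonnegative random variables measurable with respect to $\mathcal H_j$.

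Hence, with $G_j=G(W^{j,1})-\EE G(W)$ and $|\lambda|\le1/2$,
\[
\EE\exp\Big(\frac\lambda Q\sum_{j<N}G_j\Big)\le\big(\EE e^{\lambda G_0}\big)^{N/Q}\le e^{c\lambda^2N/Q}.
\]
Markov's inequality, with small $\lambda$ of either sign, completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lnu}]
For a constant $C>0$ define $\nu$ by
\[
\nu(r)^{H-1}=C\int_1^\infty\Omega(s)^{H-1}\Big(1+\frac rs\Big)^{-2}\frac{ds}s .
\]
The right side is smooth and nonincreasing, and it is integrable by \eqref{conv} and Fubini's theorem. Restricting the integral to $[r/2,r]$ shows that $A\nu(r)\le\Omega(r)$ for $r\ge2$ if $C$ is large. Differentiation gives $r\nu'\le2\nu/(1-H)$, which implies the polynomial upper bound. Since $\nu^{H-1}$ is monotone and integrable, $r\nu(r)^{H-1}\to0$, which implies the lower bound.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lover}]
Write $\ell=\ell(R)$ and $w(s)=W(\ell^2s)/\ell$; this is a Brownian motion. For either solution put
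\[
x(\ell^2s)-W(\ell^2s)=\big(R+\ell\eta(s)\big)\,e(\theta(s)).
\]
Thus $\eta^1(0)=0$ and $\eta^2(0)=-\kappa(R)$. Below, $o(1)$ refers to $R\to\infty$ and is uniform as long as $|w|,|\eta|\le7$. Since $\ell(r)/\ell(R)\to1$ uniformly for $|r-R|\le1$, we have
\begin{gather}
|x|=R+\ell\big(\eta+\langle e(\theta),w\rangle+o(1)\big),\label{rad}\\
\ell^2\rho(|x|)=\sin\big(\Lambda(R)+\eta+\langle e(\theta),w\rangle\big)+o(1).\notag
\end{gather}
By \eqref{polar},
\begin{equation}\label{lim}
|\eta'|\le2|w|,\qquad\theta'=\sin\big(\Lambda(R)+\eta+\langle e(\theta),w\rangle\big)+o(1).
\end{equation}

The numbers $\sin(\Lambda(R)+\eta^i(0))$, $i=1,2$, differ by $1$. So there is a unique $s_*\in[0,2\pi)$ for which the two angles
\[
\alpha^i=\theta^i(0)+s_*\sin(\Lambda(R)+\eta^i(0))
\]
differ by $\pi$ modulo $2\pi$. For small $\delta>0$ let $S=\ell^2(s_*+\delta)$, and consider the event
\[
\sup_{[0,s_*]}|w|\le\delta,\qquad\sup_{[s_*,s_*+\delta]}|w|\le7,\qquad|w(s_*+\delta)-5e(\alpha^2)|\le2\delta .
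\]
By independence of increments and rotation invariance, its probability is at least
\[
p_0=\PP\Big(\sup_{[0,2\pi]}|w|\le\delta\Big)\,\PP\Big(\sup_{[0,\delta]}|w|\le6,\ |w(\delta)-5e(0)|\le\delta\Big)>0 .
\]
On this event \eqref{lim} gives $\eta^i=\eta^i(0)+O(\delta)$ throughout, and $\theta^i(s_*+\delta)=\alpha^i+O(\delta)+o(1)$. By \eqref{rad},
\[
\frac{|x^2(S)|-|x^1(S)|}\ell=10-\kappa(R)+O(\delta)+o(1).
\]
As $10-2\pi>3$, this is at least $1$ for a suitable fixed $\delta$ and all large $R$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lcell}]
Here $o(1)$ refers to $k\to\infty$, and $U,V,\varpi$ are evaluated at $W^{t,\tau}$. We identify $[0,1]$ with the cell $[t,t+\tau]$.

The hypotheses have the following consequences. The function $\chi_i(z)$ vanishes outside $P_i$, and $\int_{P_i}\nu\chi_i\,du=1+o(1)$. Since $\langle g(z),z\rangle=|z|(1-|z|)$, the increments of $Z$ and $W'$ differ by at most $c\tau^Hk^{H/6-1}=o(\tau^H)$. By \eqref{rot}, on every subinterval $\theta$ changes by $\int\beta+o(1)$, and the four intervals $P_i$ together decrease $h$ by at most $\tau^H(5\varpi+o(1))$. Finally, with $\delta=2\eps\tau^H$, the factor $\psi$ in $\beta$ equals $\sign(x_2)$ whenever $|x_2|\ge\delta$.

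(i) On $P_1$ we have $\beta x_2\le0$. As long as $|x_2|>\delta$, the angle moves towards $0$ up to an error $o(1)$. If this lasted for all of $P_1$, it would move by $2+o(1)$, which is impossible since initially $|\theta|\le1.8$. So at some time $|x_2|\le\delta$ and $x_1>0$. From then on the drift in
\begin{equation}\label{x2}
dx_2=\beta x_1\,du+dZ_2
\end{equation}
points towards $0$, so $|x_2|\le\delta+\osc_{P_1}Z$, and $x_1$ stays positive. At the end of $P_1$ we therefore have $\theta=o(1)$ and $|x_2|\le\tau^H(3\eps+\varpi)$.

(ii) Between $P_1$ and $P_2$ we have $\beta=0$, and $x$ is translated by $\tau^H(U+o(1))$. Since $|x+v|\ge|x|+\langle\hat x,v\rangle$, the radius $h$ increases by at least $\tau^H(U_1-o(1)(1+|U|))$. The angle remains $o(1)$.

(iii) Throughout $P_2$ we have $|\theta|\le\pi/2+o(1)$. Suppose that $U_2>8\eps+2\varpi$. Then $x_2>\delta+\osc_{P_2}Z$ at the beginning of $P_2$. We have $\beta\ge0$ as long as $x_2>0$. So by \eqref{x2}, $x_2>\delta$ until $\theta$ reaches $1$, and afterwards $\theta\ge1-o(1)$. Hence $x_2>\delta$ on all of $P_2$, and at its end $\theta=\pi/2+o(1)$. In the same way $U_2<-8\eps-2\varpi$ leads to $\theta=-\pi/2+o(1)$.

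(iv) The interval $P_3$ adds $\iota\pi+o(1)$ to $\theta$. Between $P_3$ and $P_4$ the point $x$ is translated by $\tau^H(V+o(1))$. If $|U_2|>8\eps+2\varpi$, then by (iii) the radius increases there by at least
\[
\tau^H\big((-1)^\iota\sign(U_2)V_2-o(1)(1+|V|)\big).
\]
In any case it decreases by at most $\tau^H(|V|+o(1))$. The interval $P_4$ subtracts $\iota\pi+o(1)$ from $\theta$, so that finally $|\theta|\le\pi/2+o(1)\le1.7$. Adding the changes of $h$ gives the lower bound $\tau^H\xi(W^{t,\tau})$ for large $k$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BGS} H. Bessaih, M. J. Garrido-Atienza and B. Schmalfu{\ss}, \emph{Stochastic shell models driven by a multiplicative fractional Brownian-motion}, Phys. D 320 (2016), 38--56.

\bibitem{CES} D. Chemnitz, M. Engel and M. Scheutzow, \emph{Stochastic flows with strong shear -- Part I: Strong completeness and set attractors}, arXiv:2610.06321.

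\bibitem{CDP} W.-K. Chen, N. Dafnis and G. Paouris, \emph{Improved H\"older and reverse H\"older inequalities for Gaussian random vectors}, Adv. Math. 280 (2015), 643--689.

\bibitem{CHJ} S. Cox, M. Hutzenthaler and A. Jentzen, \emph{Local Lipschitz continuity in the initial value and strong completeness for nonlinear stochastic differential equations}, Mem. Amer. Math. Soc. 296 (2024).

\bibitem{CSS} M. Cranston, M. Scheutzow and D. Steinsaltz, \emph{Linear expansion of isotropic Brownian flows}, Electron. Comm. Probab. 4 (1999), 91--101.

\bibitem{El} K. D. Elworthy, \emph{Stochastic dynamical systems and their flows}, in: Stochastic Analysis, Academic Press, 1978, 79--95.

\bibitem{FV} P. K. Friz and N. B. Victoir, \emph{Multidimensional Stochastic Processes as Rough Paths}, Cambridge University Press, 2010.

\bibitem{Kh} R. Khasminskii, \emph{Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

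\bibitem{Li} X.-M. Li, \emph{Strong $p$-completeness of stochastic differential equations and the existence of smooth flows on noncompact manifolds}, Probab. Theory Related Fields 100 (1994), 485--511.

\bibitem{LS} X.-M. Li and M. Scheutzow, \emph{Lack of strong completeness for stochastic flows}, Ann. Probab. 39 (2011), 1407--1421.

\bibitem{LY} X.-M. Li and K. Ying, \emph{Strong completeness of SDEs and non-explosion for RDEs with coefficients having unbounded derivatives}, Ann. Probab., to appear; arXiv:2502.08799.

\bibitem{NS} I. Norros and E. Saksman, \emph{Local independence of fractional Brownian motion}, Stochastic Process. Appl. 119 (2009), 3155--3172.

\bibitem{RS} S. Riedel and M. Scheutzow, \emph{Rough differential equations with unbounded drift term}, J. Differential Equations 262 (2017), 283--312.

\bibitem{SS} M. Scheutzow and S. Schulze, \emph{Strong completeness and semi-flows for stochastic differential equations with monotone drift}, J. Math. Anal. Appl. 446 (2017), 1555--1570.

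\bibitem{Yi} K. Ying, \emph{Non-explosion principles for branched rough differential equations with unbounded coefficients}, arXiv:2606.09904.

\end{thebibliography}

\end{document}
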